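\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}^{m-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}^2}
\newcommand{\Cl}{\mathcal{C}l_m}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\upx}{\partial_{\underline{x}}}
\newcommand{\re}{\operatorname{Re}}

\title{The Clifford Deformed Hermite Semigroup via Gaussians}
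\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
This paper returns to the main theorem of [De~Bie H., {\O}rsted B., Somberg P., Sou\v{c}ek V., \textit{SIGMA} \textbf{9} (2013), 010], which expands the kernels of the Clifford deformed Hermite semigroup and Fourier transform in Bessel functions and Gegenbauer polynomials. We prove it by following a family of Gaussians along the semigroup. The angular part reduces to a quadratic equation and the radial part to Euler's Gamma integral. One argument covers the open half-plane of parameters and its boundary. We also recover the intertwining relations, the Bochner identities, the Heisenberg inequality and the Master formula.
\end{abstract}

\noindent\textit{Mathematics Subject Classification:} 30G35; 42B10; 33C52

\section{Introduction}\label{intro}

The classical Hermite semigroup sends Gaussians to Gaussians, and this action determines it, see, e.g.,~\cite{Howe}. We use the same principle for the deformation introduced by De~Bie, {\O}rsted, Somberg and Sou\v{c}ek in~\cite{DOSS1,DOSS2}.

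We first describe their setting. Fix $m\geq2$ and $c>-1$. Let $\upx$ be the Dirac operator on $\mR^m$, $\ux$ the vector variable, $\mE$ the Euler operator and $r=|x|$. Put
\begin{gather*}
\dD=\upx+cr^{-2}\ux\,\mE,\qquad \tD=\frac{\dD}{1+c},\qquad
\delta=1+\frac{m-1}{1+c},\qquad h(r)=r^{1-\frac{1+mc}{1+c}}=r^{\delta-m}.
\end{gather*}
The holomorphic semigroup is
\begin{gather*}
\cF^{\omega}=e^{-\omega H},\qquad H=\tfrac12\big(\tD^2+r^2-\delta\big),\qquad \re\omega\geq0,
\end{gather*}
acting on the Clifford algebra-valued space $\cL=L^2(\mR^m,h(r)dx)\otimes\Cl$. The deformed Fourier transform is $\cF=\cF^{i\pi/2}$. The main theorem of~\cite{DOSS2}, stated there in three cases as Theorems~6.2, 6.3 and~7.1, gives an explicit convergent series $K$ such that
\begin{gather}\label{aim}
(\cF^\omega f)(y)=\sigma_m^{-1}\int_{\mR^m}K(x,y;\omega)f(x)h(r)\,dx,\qquad \omega\notin i\pi\mZ,
\end{gather}
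on an eigenbasis of $H$. Here $\sigma_m$ is the area of the unit sphere. As in those theorems, no Dunkl deformation is present.

The proof in~\cite{DOSS2} has three main ingredients. The first is a Laguerre eigenbasis with its $\mathfrak{osp}(1|2)$ ladder relations, taken from~\cite{DOSS1}. The second is a set of four integrals of Funk--Hecke type. The third is a Laguerre--Bessel integral, taken from~\cite[Corollary~4.6]{BKO}, which fixes the constants in an ansatz for $K$. The line $\re\omega=0$ is then reached by a limit. We know of no other proof. The later papers~\cite{DDE,DY} start from the series, and related scalar transforms are also built on a Laguerre basis, see~\cite{Aoyama,BKO,Review}.

We need none of these three ingredients. Our proof has the following steps.
\begin{enumerate}\itemsep=0pt
\item The spherical Dirac operator satisfies a quadratic equation on each space of spherical harmonics. Its two spectral projections give the angular part of $K$.
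\item Differentiating a Gaussian $g_q$ shows that $\cF^\omega$ replaces its parameter $q$ by $e^{-2\omega}q$, up to a scalar factor.
\item By Euler's integral, the right-hand side of~\eqref{aim} does the same. Since Gaussians span a dense subspace, \eqref{aim} follows.
\end{enumerate}
Apart from general analysis, the proof uses only textbook facts on scalar spherical harmonics and Gegenbauer polynomials, which are stated in Section~\ref{sec2.2} and Appendix~\ref{appA}. Laguerre polynomials are mentioned only to recognize the basis of~\cite{DOSS2}.

The individual devices are not new. The polar form of $\upx$ is standard~\cite{DSS}. The splitting of a zonal harmonic under the spherical Dirac operator appears in~\cite[Lemma~3.1]{DX}, and the monogenic reproducing kernel is obtained by differentiation in~\cite{DSW}. The Gaussians $g_q$ are Perelomov's coherent states for $\mathrm{SU}(1,1)$~\cite{Per}, whose evolution under the radial oscillator is known, see, e.g.,~\cite{RCE}. The termwise integration in step~3 is the usual proof of Weber's first exponential integral~\cite[Section~13.3]{Watson}. The radial kernel is that of the Hille--Hardy formula~\cite[Section~5.1]{Sz}, and the treatment of Hankel transforms through the Laplace transform goes back to Tricomi~\cite{Tricomi}. Our contribution is to combine these devices into a short, self-contained proof. It gives~\eqref{aim} on all of $\cL$, with absolutely convergent integrals if $\re\omega>0$ and as a limit in $\cL$ if $\re\omega=0$.

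Section~\ref{sec2} fixes the notation. The three steps occupy Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, and the main result is Theorem~\ref{main}. Section~\ref{sec6} specializes it to the Fourier transform. Section~\ref{sec7}, which is not needed for the main theorem, deduces the other principal results of~\cite{DOSS2}. Special functions and notations are listed in Appendices~\ref{appA} and~\ref{appB}.

\section{Preliminaries}\label{sec2}

\subsection{Clifford algebras}

Let $\Cl$ be the complex algebra generated by $e_1,\dots,e_m$ with $e_ie_j+e_je_i=-2\delta_{ij}$. Write $[\beta]_0$ for the scalar part of $\beta\in\Cl$, and $\beta\mapsto\beta^*$ for the conjugate-linear anti-involution with $e_i^*=-e_i$. Then $[\beta^*\beta']_0$ is an inner product for which left multiplication by $e_i$ is skew-adjoint. Integrating it gives the inner products of $\cL$ and $L^2(\mS)\otimes\Cl$. We set
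\begin{gather*}
\ux=\sum_ie_ix_i,\qquad \upx=\sum_ie_i\partial_{x_i},\qquad \mE=r\partial_r,\\
\ux\wedge\uy=\sum_{i<j}e_ie_j(x_iy_j-x_jy_i),\qquad
\Gamma_x=-\sum_{i<j}e_ie_j(x_i\partial_{x_j}-x_j\partial_{x_i}).
\end{gather*}
The defining relations of $\Cl$ give
\begin{gather}\label{basic}
\ux^2=-r^2,\qquad \upx^2=-\Delta,\qquad \ux\upx+\upx\ux=-2\mE-m,\qquad \ux\upx=-\mE-\Gamma_x.
\end{gather}
The spherical Dirac operator $\Gamma_x$ acts only on the angular variables. It is symmetric on the sphere, because each summand is a product of two commuting skew-symmetric operators.

Throughout, $\ux=r\ux'$ and $\uy=s\uy'$ with $x',y'\in\mS$, and $z=rs$, $w=\langle x',y'\rangle$. In these coordinates $h(r)dx=r^{\delta-1}dr\,d\sigma(x')$. Note that $\delta>1$.

\subsection{Spherical harmonics}\label{sec2.2}

Let $\cH_k$ be the space of $\Cl$-valued spherical harmonics of degree $k$, and let $\lambda=(m-2)/2$. The space $L^2(\mS)\otimes\Cl$ is the orthogonal sum of the $\cH_k$, and the projection on $\cH_k$ sends $f$ to
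\begin{gather}\label{zonal}
y'\mapsto\sigma_m^{-1}\int_{\mS}\frac{k+\lambda}{\lambda}C_k^\lambda(w)f(x')\,d\sigma(x'),
\end{gather}
see~\cite[Chapters~1 and~2]{DaiXu}. For the meaning of this formula when $m=2$, see Appendix~\ref{appA}. Being rotation invariant, $\cH_k$ is preserved by $\Gamma_x$.

\section{Polar form and reproducing kernels}\label{sec3}

We begin by writing the deformed Dirac operator in polar coordinates.

\begin{lemma}\label{polar}
Put $\Lambda=\Gamma_x/(1+c)$. Then $\tD=\ux'(\partial_r+\Lambda/r)$, $\Lambda\ux'=\ux'(\delta-1-\Lambda)$ and
\begin{gather}\label{square}
-\tD^2=\partial_r^2+\frac{\delta-1}{r}\partial_r+\frac{\Lambda(\delta-2-\Lambda)}{r^2}.
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{basic}, $\upx=\ux'(\partial_r+\Gamma_x/r)$ and
\begin{gather*}
\Gamma_x\ux+\ux\Gamma_x=\ux(2\mE+m)-\mE\ux-\ux\mE=(m-1)\ux.
\end{gather*}
These give the first two claims. Hence $-\tD^2=\big(\partial_r+(\delta-1-\Lambda)/r\big)(\partial_r+\Lambda/r)$, which is~\eqref{square}.
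\end{proof}

For $k\geq0$, let $\cM_k$ and $\cN_k$ be the eigenspaces of $\Gamma_x$ on the sphere for the eigenvalues $-k$ and $k+m-1$. By the lemma, $\cN_k=\ux'\cM_k$.

\begin{proposition}\label{kernels}
One has $\cH_0=\cM_0$ and orthogonal decompositions $\cH_k=\cM_k\oplus\cN_{k-1}$ for $k\geq1$. The orthogonal projections on $\cM_k$ and $\cN_k$ have kernels $\sigma_m^{-1}P_k$ and $\sigma_m^{-1}Q_k$, where $P_0=1$ and, for $k\geq1$,
\begin{gather*}
P_k=\frac{k+2\lambda}{2\lambda}C_k^\lambda(w)-(\ux'\wedge\uy')C_{k-1}^{\lambda+1}(w),\qquad
Q_{k-1}=\frac{k}{2\lambda}C_k^\lambda(w)+(\ux'\wedge\uy')C_{k-1}^{\lambda+1}(w).
\end{gather*}
\end{proposition}

\begin{proof}
On $\cH_0$ we have $\Gamma_x=0$. Let $k\geq1$ and $Y\in\cH_k$. By~\eqref{square} with $c=0$, the equation $\Delta(r^kY)=0$ reads $(k+\Gamma_x)(k+2\lambda-\Gamma_x)Y=0$. So
\begin{gather}\label{proj}
\frac{k+2\lambda-\Gamma_x}{2(k+\lambda)}\qquad\text{and}\qquad\frac{k+\Gamma_x}{2(k+\lambda)}
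\end{gather}
are complementary orthogonal projections of $\cH_k$, for the eigenvalues $-k$ and $k+m-2$. No eigenvalue occurs for two different degrees, so their ranges are all of $\cM_k$ and $\cN_{k-1}$. To find the kernels, apply~\eqref{proj} in the variable $y'$ to~\eqref{zonal}. Since $\Gamma_yw=\ux'\wedge\uy'$, the chain rule gives $\Gamma_yC_k^\lambda(w)=2\lambda(\ux'\wedge\uy')C_{k-1}^{\lambda+1}(w)$, and the formulae follow.
\end{proof}

For $Y\in\cH_k$ we have $\upx(r^kY)=r^{k-1}\ux'(k+\Gamma_x)Y$. Thus $\cM_k$ is the usual space of spherical monogenics.

From now on the spaces $\cM_k$ and $\cN_k$ are treated alike, and we call them \emph{blocks}. To a block $W$ we attach a kernel $\Pi_W$ and two numbers $p$ and $a=p+\delta/2$, as follows:
\begin{gather*}
\begin{array}{c|c|c|c}
W&\Pi_W&p&a\\ \hline
\cM_k&P_k&k/(1+c)&\gamma_k/2\\
\cN_k&Q_k&1+k/(1+c)&1+\gamma_k/2
\end{array}
\qquad\text{where}\quad\gamma_k=\frac{2k}{1+c}+\delta.
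\end{gather*}
The operator $\Lambda$ equals $-p$ on $\cM_k$ and $p+\delta-2$ on $\cN_k$. In both cases $\Lambda(\delta-2-\Lambda)=-p(p+\delta-2)$, so~\eqref{square} becomes
\begin{gather}\label{radial}
-\tD^2\big(f(r)r^pY\big)=\Big(f''+\frac{2a-1}{r}f'\Big)r^pY,\qquad Y\in W.
\end{gather}

\section{Gaussians in the representation space}\label{sec4}

For $Y$ in a block, $u\in\mC$ and $|q|<1$, we define
\begin{gather*}
G_{u,Y}(x)=e^{-ur^2}r^pY(x'),\qquad g_{q,Y}=(1-q)^{-a}G_{u(q),Y},\qquad u(q)=\frac{1+q}{2(1-q)}.
\end{gather*}
Powers of numbers in the right half-plane are principal values. The map $q\mapsto u(q)$ sends the unit disc onto the right half-plane and $(0,1)$ onto $(\frac12,\infty)$. It satisfies
\begin{gather}\label{uid}
u(q)+u(\rho)=\frac{1-q\rho}{(1-q)(1-\rho)},\qquad
u(\rho)-u(q\rho)=\frac{\rho(1-q)}{(1-\rho)(1-q\rho)}.
\end{gather}
The only radial integral that we evaluate is Euler's:
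\begin{gather}\label{euler}
\int_0^\infty r^{2b-1}e^{-vr^2}dr=\frac{\Gamma(b)}{2v^b},\qquad b>0,\quad\re v>0.
\end{gather}

\begin{lemma}\label{dense}
For every $u_0\geq0$, the functions $G_{u,Y}$ with $u>u_0$ span a dense subspace of $\cL$.
\end{lemma}

\begin{proof}
Let $f$ be orthogonal to all of them, and let $f_Y(r)$ be the inner product of $Y$ and $f(r\,\cdot)$ on the sphere. Fix $u>u_0$. The measure $f_Y(r)e^{-ur^2}r^{p+\delta-1}dr$ is finite by the Cauchy--Schwarz inequality, and it annihilates all polynomials in $e^{-r^2}$. By the Weierstrass approximation theorem it is zero. So $f_Y=0$ almost everywhere for each $Y$, and $f=0$ by Proposition~\ref{kernels}.
\end{proof}

The map $q\mapsto g_{q,Y}$ is holomorphic from the unit disc to $\cL$. Its Taylor series
\begin{gather}\label{taylor}
g_{q,Y}=\sum_{n=0}^\infty q^n\psi_{n,Y}
\end{gather}
therefore converges in $\cL$ as well as pointwise. Its coefficients solve the spectral problem for $H$.

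\begin{theorem}\label{spectral}
Let $Y$ run through orthonormal bases of all blocks. Then the functions $\psi_{n,Y}$ form an orthogonal basis of $\cL$, and $H\psi_{n,Y}=(p+2n)\psi_{n,Y}$.
\end{theorem}

\begin{proof}
By~\eqref{radial}, $HG_{u,Y}=\big(p+a(2u-1)-\frac12(4u^2-1)r^2\big)G_{u,Y}$. For $u=u(q)$ this gives
\begin{gather*}
Hg_{q,Y}=\Big(p+\frac{2aq}{1-q}-\frac{2qr^2}{(1-q)^2}\Big)g_{q,Y}=(p+2q\partial_q)g_{q,Y},
\end{gather*}
and the eigenvalue equation follows by comparing coefficients. Different $Y$ give orthogonal functions. For real $q$ and $q'$, \eqref{uid} and~\eqref{euler} give $\langle g_{q,Y},g_{q',Y}\rangle=\frac12\Gamma(a)(1-qq')^{-a}$. This is a series in the product $qq'$ with positive coefficients, so the $\psi_{n,Y}$ are orthogonal and non-zero. They are complete by~\eqref{taylor} and Lemma~\ref{dense}.
\end{proof}

By the definition~\eqref{laguerre} of the Laguerre polynomials, $\psi_{n,Y}=L_n^{a-1}(r^2)e^{-r^2/2}r^pY$. For $Y\in\cM_k$, the functions $\psi_{n,Y}$ and $\psi_{n,\ux'Y}$ are thus the basis functions $\phi_{2n,k,\cdot}$ and $\phi_{2n+1,k,\cdot}$ of~\cite[Section~4]{DOSS2}, up to normalization. The operator $H$ is essentially selfadjoint on their span. As in that paper, $\cF^\omega=e^{-\omega H}$ is the operator that multiplies $\psi_{n,Y}$ by $e^{-\omega(p+2n)}$.

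This operator is a contraction for $\re\omega\geq0$ and is unitary for $\re\omega=0$. It is Hilbert--Schmidt for $\re\omega>0$, because $\dim\cH_k$ grows polynomially. This recovers~\cite[Theorem~6.1]{DOSS2}. Applying $\cF^\omega$ to~\eqref{taylor}, we obtain the rule
\begin{gather}\label{flow}
\cF^\omega g_{q,Y}=e^{-\omega p}g_{q\rho,Y},\qquad\rho=e^{-2\omega}.
\end{gather}

\section{The series for the kernel of the holomorphic semigroup}\label{sec5}

Fix $\omega\notin i\pi\mZ$ with $\re\omega\geq0$. Then $|\rho|\leq1$ and $\re(1-\rho)>0$. The number $u(\rho)=\frac12\coth\omega$ has non-negative real part, which is positive if $\re\omega>0$. For a block $W$ we put
\begin{gather}\label{S}
S_W(z)=2e^{-\omega p}\sum_{j=0}^\infty\frac{\rho^jz^{p+2j}}{j!\,\Gamma(a+j)(1-\rho)^{a+2j}}.
\end{gather}
The coefficients are chosen so that Euler's integral~\eqref{euler} cancels $\Gamma(a+j)$ and leaves an exponential series:
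\begin{gather}\label{weber}
\int_0^\infty S_W(rs)e^{-vr^2}r^{p+\delta-1}dr
=\frac{e^{-\omega p}s^p}{(1-\rho)^av^a}\exp\Big(\frac{\rho s^2}{(1-\rho)^2v}\Big),\qquad\re v>0.
\end{gather}
Termwise integration is allowed, since taking absolute values leads to an exponential series as well. We now define
\begin{gather}\label{K}
K(x,y;\omega)=e^{-u(\rho)(r^2+s^2)}\sum_WS_W(z)\,\Pi_W(x',y').
\end{gather}

\begin{lemma}\label{bound}
The sum over $W$ in~\eqref{K} converges absolutely and uniformly for bounded $z$. Its norm is at most $Ce^{Cz}$, where $C$ depends only on $m$, $c$ and $\omega$.
\end{lemma}

\begin{proof}
Put $t=z/|1-\rho|$. Since $a\geq\frac12$, we have $j!\,\Gamma(a+j)\geq4^{-j}(2j)!\,\Gamma(a)$. Moreover $(2t)^pe^{-2t}\leq\int_{2t}^\infty\xi^pe^{-\xi}d\xi\leq\Gamma(p+1)$. Hence
\begin{gather*}
\tfrac12|1-\rho|^{\delta/2}\,|S_W(z)|\leq\frac{t^pe^{2t}}{\Gamma(a)}\leq2^{-p}\,\frac{\Gamma(p+1)}{\Gamma(p+\delta/2)}\,e^{4t}.
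\end{gather*}
The factor $2^{-p}$ decays geometrically in $k$. The quotient of Gamma functions grows at most polynomially in $k$, and by~\eqref{geg} so do both terms of $P_k$ and of $Q_k$.
\end{proof}

To state the result in the form of~\cite{DOSS2}, we put $(2\sinh\omega)^b=e^{b\omega}(1-\rho)^b$. This is the continuous branch that is positive for $\omega>0$.

\begin{theorem}\label{main}
Let $c>-1$, $\re\omega\geq0$ and $\omega\notin i\pi\mZ$. Then
\begin{gather*}
K(x,y;\omega)=e^{-\frac{\coth\omega}{2}(r^2+s^2)}\big(A(z,w)+\ux\wedge\uy\,B(z,w)\big),
\end{gather*}
where, with $\alpha_{-1}=0$, $\alpha_k=2e^{\omega\delta/2}(2\sinh\omega)^{-\gamma_k/2}$ and every $\tJ$ evaluated at $iz/\sinh\omega$,
\begin{gather*}
A=\sum_{k=0}^\infty\Big(\alpha_k\frac{k+2\lambda}{2\lambda}z^{\frac{k}{1+c}}\tJ_{\frac{\gamma_k}{2}-1}
+\frac{\alpha_{k-1}}{4\sinh\omega}\frac{k}{\lambda}z^{\frac{k+c}{1+c}}\tJ_{\frac{\gamma_{k-1}}{2}}\Big)C_k^\lambda(w),\\
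B=\sum_{k=1}^\infty\Big({-\alpha_k}z^{\frac{k}{1+c}-1}\tJ_{\frac{\gamma_k}{2}-1}
+\frac{\alpha_{k-1}}{2\sinh\omega}z^{\frac{k+c}{1+c}-1}\tJ_{\frac{\gamma_{k-1}}{2}}\Big)C_{k-1}^{\lambda+1}(w).
\end{gather*}
The series for $A$ and $zB$ converge absolutely and uniformly for bounded $z$ and $|w|\leq1$. The formula
\begin{gather}\label{formula}
(\cF^\omega f)(y)=\sigma_m^{-1}\int_{\mR^m}K(x,y;\omega)f(x)h(r)\,dx
\end{gather}
holds for almost all $y$, with an absolutely convergent integral, in the following cases:
\begin{enumerate}\itemsep=0pt
\item[$1.$] $\re\omega>0$ and $f\in\cL$;
\item[$2.$] $\re\omega=0$ and $e^{\varepsilon r^2}f\in\cL$ for some $\varepsilon>0$.
\end{enumerate}
In particular it always holds on the basis $\{\psi_{n,Y}\}$. If $\re\omega=0$ and $f\in\cL$ is arbitrary, it holds with the integral understood as the limit in $\cL$ of the integrals over $|x|\leq R$.
\end{theorem}

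\begin{proof}
Comparing~\eqref{S} with the definition~\eqref{bessel} of $\tJ$ gives
\begin{gather*}
S_W(z)=2e^{\omega\delta/2}(2\sinh\omega)^{-a}z^p\,\tJ_{a-1}(iz/\sinh\omega).
\end{gather*}
By Proposition~\ref{kernels}, the blocks $\cM_k$ and $\cN_{k-1}$ in~\eqref{K} then contribute exactly the $k$-th terms of $A$ and $B$. Convergence was shown in the proof of Lemma~\ref{bound}.

Denote the right-hand side of~\eqref{formula} by $Tf(y)$. We compute it on $G_{u,Y}$, assuming that $v=u+u(\rho)$ has positive real part. By Lemma~\ref{bound} the integral converges absolutely, and we may integrate termwise over the sphere. Only the block containing $Y$ survives, so~\eqref{weber} gives
\begin{gather}\label{TG}
TG_{u,Y}=\frac{e^{-\omega p}}{(1-\rho)^av^a}\,G_{u',Y},\qquad u'=u(\rho)-\frac{\rho}{(1-\rho)^2v}.
\end{gather}
Take $u=u(q)$ with $0<q<1$. The identities~\eqref{uid} say that $(1-q)(1-\rho)v=1-q\rho$ and $u'=u(q\rho)$. The principal powers multiply correctly, because $1-q>0$ and both $1-\rho$ and $v$ lie in the right half-plane. Together with~\eqref{flow}, this gives
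\begin{gather*}
Tg_{q,Y}=e^{-\omega p}g_{q\rho,Y}=\cF^\omega g_{q,Y}.
\end{gather*}

Now let $f$ be as in case~1 or~2, with $\varepsilon=0$ in case~1. In both cases $\varepsilon+\re u(\rho)>0$. By Lemma~\ref{dense} with $u_0=\frac12$, there are finite linear combinations $f_n$ of the $g_{q,Y}$, $0<q<1$, such that $e^{\varepsilon r^2}f_n\to e^{\varepsilon r^2}f$ in $\cL$. By Lemma~\ref{bound}, $e^{-\varepsilon r^2}K(\cdot,y;\omega)\in\cL$ for every $y$. So $Tf(y)$ converges absolutely and $Tf_n(y)\to Tf(y)$, by the Cauchy--Schwarz inequality. Since also $Tf_n=\cF^\omega f_n\to\cF^\omega f$ in $\cL$, we obtain~\eqref{formula}. The last assertion follows from case~2, applied to the truncations of $f$, and the continuity of $\cF^\omega$.
\end{proof}

\begin{remark}
For $\re\omega>0$ this contains~\cite[Theorem~6.2]{DOSS2}. For $\omega=i\eta$ we have $\sinh\omega=i\sin\eta$ and $\coth\omega=-i\cot\eta$, and we obtain~\cite[Theorem~6.3]{DOSS2}. Case~2 includes all test functions, so the formula holds in particular in the distributional sense used there.
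\end{remark}

\section{The series for the kernel of the Fourier transform}\label{sec6}

At $\omega=i\pi/2$ we have $\rho=-1$ and $u(\rho)=0$, and Theorem~\ref{main} becomes~\cite[Theorem~7.1]{DOSS2}.

\begin{theorem}\label{fourier}
Put $\theta_k=e^{-\frac{i\pi k}{2(1+c)}}$ for $k\geq0$ and $\theta_{-1}=0$. In the sense of Theorem~$\ref{main}$, the transform $\cF$ has the kernel $A+\ux\wedge\uy\,B$, where
\begin{gather*}
A=z^{1-\frac\delta2}\sum_{k=0}^\infty\Big(\theta_k\frac{k+2\lambda}{2\lambda}J_{\frac{\gamma_k}{2}-1}(z)-i\theta_{k-1}\frac{k}{2\lambda}J_{\frac{\gamma_{k-1}}{2}}(z)\Big)C_k^\lambda(w),\\
B=-z^{-\frac\delta2}\sum_{k=1}^\infty\Big(\theta_kJ_{\frac{\gamma_k}{2}-1}(z)+i\theta_{k-1}J_{\frac{\gamma_{k-1}}{2}}(z)\Big)C_{k-1}^{\lambda+1}(w).
\end{gather*}
\end{theorem}

\begin{proof}
For this value of $\omega$, the series~\eqref{S} equals $e^{-i\pi p/2}z^{1-\delta/2}J_{a-1}(z)$.
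\end{proof}

Integrating~\eqref{K} over the sphere gives both Bochner identities of~\cite{DOSS2} at once. For $Y$ in a block, and in the same sense as above,
\begin{gather*}
\cF\big(f(r)Y\big)(y)=e^{-i\pi p/2}\,Y(y')\int_0^\infty f(r)(rs)^{1-\delta/2}J_{a-1}(rs)\,r^{\delta-1}dr.
\end{gather*}
We also record the special case of~\eqref{TG}
\begin{gather}\label{FG}
\cF^{\pm i\pi/2}G_{u,Y}=e^{\mp i\pi p/2}(2u)^{-a}G_{1/(4u),Y},\qquad u>0.
\end{gather}

\section{Further results for the Fourier transform}\label{sec7}

For completeness we deduce the remaining principal results of~\cite{DOSS2}. The first two proofs follow the ladder and dilation arguments of~\cite{BKO,DOSS2}. The third uses Gaussians again. Let $V$ be the linear span of the $\psi_{n,Y}$.

\begin{theorem}\label{intertwine}
On $V$ one has
\begin{gather*}
\cF\dD=i(1+c)\ux\cF,\qquad \cF\ux=\frac{i}{1+c}\dD\cF,\qquad \cF\mE=-(\mE+\delta)\cF.
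\end{gather*}
The unitary operator $\cF$ has finite order precisely when $c$ is rational.
\end{theorem}

\begin{proof}
Lemma~\ref{polar} gives $\tD\ux+\ux\tD=-(2\mE+\delta)$, and $\tD G_{1/2,Y}=-\ux G_{1/2,Y}$ for $Y\in\cM_k$. The space $V$ is spanned by the functions $\ux^jG_{1/2,Y}$ with $Y\in\cM_k$ and $j,k\geq0$. It is therefore invariant under $\ux$, $\mE$ and $\tD$. Commuting the anticommutator with $\tD$ and with $\ux$ yields $[H,\ux]=-\tD$ and $[H,\tD]=-\ux$. So $\tD\mp\ux$ shifts the eigenvalues of $H$ by $\pm1$, and $\cF(\tD\mp\ux)=\mp i(\tD\mp\ux)\cF$. Adding and subtracting gives the first two relations, and the anticommutator gives the third.

Finally, every block is non-zero, since $P_k(x',x')>0$. The eigenvalues of $\cF$ are thus the numbers $(-i)^j\theta_k$ with $j,k\geq0$, which proves the last claim.
\end{proof}

\begin{proposition}[Heisenberg inequality]
Every $f\in\cL$ satisfies $\|\ux f\|\,\|\ux\cF f\|\geq\frac\delta2\|f\|^2$. Equality holds exactly for $f=e^{-ur^2}\beta$ with $u>0$ and $\beta\in\Cl$.
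\end{proposition}

\begin{proof}
We may assume that $f\neq0$ and that both norms on the left are finite. Consider the non-negative form $\mathcal Q(f,g)=\langle rf,rg\rangle+\langle r\cF f,r\cF g\rangle$. By Theorem~\ref{intertwine}, $\mathcal Q(f,g)=\langle f,(2H+\delta)g\rangle$ for $g\in V$. If $f_N$ is a finite partial sum of the eigenfunction expansion of $f$, then $\mathcal Q(f-f_N,f_N)=0$. Hence $\mathcal Q(f,f)\geq\langle f_N,(2H+\delta)f_N\rangle$. It follows that $\mathcal Q(f,f)\geq\delta\|f\|^2$, with equality exactly on $\ker H=e^{-r^2/2}\Cl$.

The unitary dilations $U_tf(x)=t^{\delta/2}f(tx)$ satisfy $\cF U_t=U_{1/t}\cF$, by~\eqref{FG} and Lemma~\ref{dense}. Applying the last inequality to $U_tf$ with $t^2=\|\ux f\|/\|\ux\cF f\|$ proves both claims.
\end{proof}

\begin{theorem}[Master formula]
Let $\omega>0$, $2b=\sinh\omega$ and $\tau=\frac{\cosh\omega-1}{2\sinh\omega}$. For $x,\zeta\in\mR^m$,
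\begin{gather*}
\int_{\mR^m}K\big(y,x;\tfrac{i\pi}{2}\big)K\big(\zeta,y;-\tfrac{i\pi}{2}\big)e^{-b|y|^2}h(|y|)\,dy
=\sigma_me^{-\omega\delta/2}e^{\tau(|x|^2+|\zeta|^2)}K(\zeta,x;\omega).
\end{gather*}
\end{theorem}

\begin{proof}
Fix $x$. By Lemma~\ref{bound}, both sides are continuous in $\zeta$ and are $O(e^{C|\zeta|^2})$, also when the integrand is replaced by its norm. Multiply on the right by $\sigma_m^{-2}G_{u,Y}(\zeta)h(|\zeta|)$, with $u>C+1$, and integrate over $\zeta$. On the left, use Fubini's theorem and apply~\eqref{FG} twice. On the right, apply~\eqref{TG} to $G_{u-\tau,Y}$, noting that $v=u+1/(4b)$ and $e^{\omega}(1-\rho)=4b$. Both sides give
\begin{gather*}
(1+4bu)^{-a}\,G_{u/(1+4bu),Y}(x).
\end{gather*}
If $R(\zeta)$ is the difference of the two sides, then $e^{-(C+1)|\zeta|^2}R^*\in\cL$ is orthogonal to all $G_{u,Y}$ with $u>0$. By Lemma~\ref{dense}, $R=0$.
\end{proof}

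\appendix

\section{Gegenbauer, Laguerre and Bessel functions}\label{appA}

For $\nu>0$ and $|w|\leq1$, the Gegenbauer polynomials satisfy (see~\cite[Sections~4.7 and~7.33]{Sz})
\begin{gather}\label{geg}
\frac{d}{dw}C_k^\nu(w)=2\nu C_{k-1}^{\nu+1}(w),\qquad |C_k^\nu(w)|\leq C_k^\nu(1)=\frac{\Gamma(k+2\nu)}{k!\,\Gamma(2\nu)}.
\end{gather}
If $m=2$, so that $\lambda=0$, the expression $\lambda^{-1}C_k^\lambda(\cos\vartheta)$ stands for its limit $(2/k)\cos k\vartheta$ when $k\geq1$. This is bounded by~$2$, and its derivative in $w=\cos\vartheta$ is $2C_{k-1}^1(w)$. For $k=0$, the quotients $(k+\lambda)/\lambda$ and $(k+2\lambda)/(2\lambda)$ stand for~$1$, and $C_0^\lambda=1$.

We take the following series as definitions of the Laguerre polynomials and the Bessel functions:
\begin{gather}
\sum_{n=0}^\infty q^nL_n^{a-1}(t)=(1-q)^{-a}e^{-\frac{qt}{1-q}},\qquad |q|<1,\label{laguerre}\\
\tJ_\nu(t)=(t/2)^{-\nu}J_\nu(t)=\sum_{j=0}^\infty\frac{(-1)^j(t/2)^{2j}}{j!\,\Gamma(\nu+j+1)}.\label{bessel}
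\end{gather}

\section{List of notations}\label{appB}

\begin{tabular}{ll}
$\delta$, $\lambda$, $\gamma_k$ & $1+\frac{m-1}{1+c}$, \ $\frac{m-2}{2}$, \ $\frac{2k}{1+c}+\delta$\\[2pt]
$r$, $s$, $z$, $w$ & $|x|$, \ $|y|$, \ $rs$, \ $\langle x',y'\rangle$\\[2pt]
$\rho$, $u(q)$ & $e^{-2\omega}$, \ $\frac{1+q}{2(1-q)}$\\[2pt]
$\Gamma_x$, $\Gamma(\cdot)$ & spherical Dirac operator, Gamma function\\[2pt]
$W$, $\Pi_W$, $p$, $a$ & a block, its reproducing kernel and its two parameters (Section~\ref{sec3})\\[2pt]
$G_{u,Y}$, $g_{q,Y}$, $\psi_{n,Y}$ & Gaussians and their Taylor coefficients (Section~\ref{sec4})
\end{tabular}

\end{document}
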